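# Minimizing directions of a random Riemannian metric: dimension zero, and the Cantor set conjecture in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** LaGatta and Wehr proved that, for their random Riemannian metric on $\mathbb R^2$, the initial directions of minimizing geodesic rays form a null set. They conjectured that this holds in every dimension and that the set is a Cantor set. We prove that in every dimension the set has box dimension zero, and that a geodesic with a fixed direction stops minimizing after a time with a stretched exponential tail. In the plane we prove the Cantor set conjecture.

## 1. Introduction

### The model

Let $d\ge2$. Let $c$ be a radial covariance function on $\mathbb R^d$ with $c(0)>0$ and $c(x)=0$ for $|x|\ge1$, such that $t\mapsto c(te_1)$ is five times differentiable. Let $\xi$ be the centred Gaussian field of symmetric matrices with
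$$\mathbb E\,\xi_{ij}(x)\xi_{kl}(y)=c(x-y)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).$$
Let $\varphi:\mathbb R\to(0,\infty)$ be smooth with $\varphi'>0$, and let $\varphi,1/\varphi,\varphi',\varphi'',\varphi'''$ grow at most polynomially. The random metric is $g(x)=\varphi(\xi(x))$. Its law is invariant under rigid motions.

This is the model of LaGatta and Wehr [LW]. We have made explicit two conditions that are implicit there: $\varphi'>0$, and the bound on $\varphi'''$ at $-\infty$.

Write $L$ and $d_g$ for Riemannian length and distance. Balls and $|\cdot|$ are Euclidean. Let $\gamma_{x,v}$ be the $g$-unit-speed geodesic from $x$ in direction $v\in S^{d-1}$, and put
$$V_x(T)=\{v:\gamma_{x,v}\text{ is minimizing on }[0,T]\},\qquad V_x=\bigcap_{T>0}V_x(T),\qquad V=V_0 .$$
These sets are compact. Let $N(K,\varepsilon)$ be the least number of $\varepsilon$-balls covering $K$.

### Previous results

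The Main Theorem of [LW] states that $\mathbb P(e_1\in V)=0$ when $d=2$, so that $V$ is almost surely Lebesgue null. Their tail bound for the time at which minimality is lost is conditional on an event not known to have positive probability. They conjecture that their theorem holds for $d\ge3$, and that $V$ is homeomorphic to the Cantor set. To my knowledge both conjectures have remained open, and no upper bound on the size of $V$ beyond measure zero in the plane was known.

There is recent progress on neighbouring questions. Basu, Sidoravicius and Sly [BSS] improved the variance bound for planar Riemannian first-passage percolation. Bigeodesics in planar lattice first-passage percolation were excluded in [O]. Janjigian, Rassoul-Agha and Seppäläinen [JRS] proved that the planar corner growth model has no three geodesics with a common root and direction. That theorem is a directed lattice counterpart of the absence of isolated points in part (d) below.

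### The new result

**Theorem.** For every $d\ge2$ there are constants $C,\theta>0$ such that the following hold.

**(a)** $\mathbb P(e_1\in V_0(T))\le C\exp(-T^\theta)$ for all $T>0$. In particular $\mathbb P(e_1\in V)=0$.

**(b)** Almost surely, for all small $\varepsilon$,
$$N(V,\varepsilon)\le\exp\big((\log\log(1/\varepsilon))^C\big).$$
Thus $V$ has box and Hausdorff dimension zero. Moreover, the set $\{(x,v):v\in V_x\}\subset\mathbb R^d\times S^{d-1}$ has Hausdorff dimension exactly $d$.

**(c)** Almost surely $V$ is the union of a Cantor set and a countable set.

**(d)** If $d=2$, almost surely $V$ is homeomorphic to the Cantor set.

I do not prove that $V$ has no isolated points when $d\ge3$.

### Method and credits

A convexity argument shows that the near-minimizing paths between two points span few dimensions (§3). This is a quantitative Gaussian form of the genericity arguments of Mañé [Mn] and Bernard–Contreras [BC].

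If two minimizers ran side by side without nearly touching, slow interpolation between them would produce too many independent near-minimizers (§5). This resembles the Imry–Ma argument, and it replaces the hyperbolicity of minimizers known for random Lagrangians on tori [EKMS, KZ]. It needs the noise to distinguish nearby geodesics, which follows from a uniqueness theorem of John–Volchkov type (§4). Mather's crossing argument [Mt] then gives (a) and (b).

Parts (c) and (d) use weak limits in the style of Damron–Hanson [DH]. Part (d) also uses Ivanov's method [I] of integrating areas of polygons spanned by gradients of distance functions. The proof in [JRS] rests on a related discrete Jacobian identity.

## 2. Preliminaries

Constants $C$ depend only on $d,c,\varphi$.

Put $\alpha=1/4$. By the smoothness of $c$, its spectral measure has moments of every order less than $5$. The theorems of Kolmogorov and Fernique therefore give
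$$\mathbb P\big(\|\xi\|_{C^{2,\alpha}(B(x,1))}>u\big)\le Ce^{-u^2/C}.\tag{1}$$
In particular $|\xi(x)|=O(\sqrt{\log|x|})$ almost surely, so $g$ is complete.

### The measure of a path

Write $\xi=\xi^\circ+\zeta I$ with $\xi^\circ$ traceless. The scalar field $\zeta$ is independent of $\xi^\circ$ and has covariance $\kappa=2c/d$. For a Lipschitz path $\pi$, define a positive measure $m_\pi$ by
$$m_\pi(h)=\int h(\pi)\,\psi(\pi,\pi')\,dt,\qquad \psi(x,v)=\frac{\langle v,\varphi'(\xi(x))v\rangle}{2|v|_{g(x)}}.$$
This is the derivative of $L(\pi)$ when $\zeta$ is varied in the direction $h$. It does not depend on the parametrization or orientation of $\pi$.

Give signed measures the Hilbert norm
$$\|m\|^2=\iint\kappa(x-y)\,m(dx)\,m(dy).$$
The inner product of $m$ with the unit point mass at $x$ is $\kappa*m(x)$. Measures whose supports are more than $1$ apart are orthogonal.

### Good points

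Let $R$ be a large constant. Call $z$ *good* if $\|\xi\|_{C^2(B(z,R^2))}\le\log R$. On this ball we then have $b^{-1}|v|\le|v|_g\le b|v|$, where $b\ge1$ is a power of $\log R$. Put $\tau=2b(R+2)$.

Tile $\mathbb R^d$ by cubes of side $R^2$. Call a cube good if $\|\xi\|_{C^2}\le\log R$ on the concentric cube of side $3R^2$. All points of a good cube are good.

Fix $R\ge8$ so large that the following hold.

* **(R1)** Let $z$ be good, let $\sigma$ be a unit-speed minimizer with endpoints outside $B(z,R^2)$, and let $\sigma(s_0)\in B(z,R+2)$. Then $\sigma(s)\in B(z,R^2/2)$ for $|s-s_0|\le\tau+1$, and $\sigma(s)\notin B(z,R+2)$ for $|s-s_0|\ge\tau$.
* **(R2)** Any two curves of Euclidean length at most $2b\tau$ both miss some ball $B(x_0,3)$ with $|x_0|\le R/4$.
* **(R3)** For every $n$, the probability that a given cube belongs to a connected family of $n$ cubes, at least half of them bad, is at most $e^{-2n}$.

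Property (R1) holds because $b\tau=o(R^2)$ and any two points of $B(z,R+2)$ are at $g$-distance less than $\tau$. Property (R2) holds because the $3$-neighbourhoods of the curves have volume $O(b\tau)=o(R^d)$. Property (R3) is the Peierls estimate: by (1) a cube is bad with probability tending to $0$ as $R\to\infty$, and its state depends on those of boundedly many other cubes.

### Scales

In §§3, 5 and 6, $T$ is large and
$$(\log T)^2\le u\le T^\theta,\qquad r=e^{-u^A},\qquad \eta=r^2T^{-4/3},\qquad k=\lceil u^{A+1}\rceil .$$
First $A$ is chosen large, and then $\theta$ small. The notation $u^{O(1)}$ means a power of $u$ whose exponent does not depend on $A$ or $\theta$. The letter $E$ denotes a quantity $\exp(u^{O(1)})$ that may change from line to line. Note that $T\le E$.

Let $\mathbb B$ be the closed ball of radius $T^2$ about $0$. By (1) and (R3), with probability at least $1-e^{-u}/2$ both of the following hold.

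* **(G1)** $\|\xi\|_{C^{2,\alpha}(B(x,1))}\le u$ for all $x\in\mathbb B$.
* **(G2)** Every connected subset of $\mathbb B$ of diameter at least $u^2$ contains a good point.

Choose $\Lambda=u^{O(1)}\ge u^4$ so that (G1) implies $\Lambda^{-1}I\le g\le\Lambda I$ and $\|g\|_{C^{2,\alpha}}\le\Lambda$ on $\mathbb B$. Then $d_g(x,y)\le\sqrt\Lambda\,|x-y|$ on $\mathbb B$.

Let $\mathcal M$ be the set of unit-speed minimizers $\gamma:[0,T]\to\mathbb R^d$ with $|\gamma(0)|\le1$. Under (G1) they stay in $B(0,T^2/2)$ and satisfy
$$\Lambda^{-1/2}|t-s|\le|\gamma(t)-\gamma(s)|\le\Lambda^{1/2}|t-s|.\tag{2}$$
By Gronwall's inequality, the distance in position and velocity between two such geodesics grows by a factor of at most $E$ over a time $3\Lambda$, forwards or backwards.

## 3. Near-minimizers span few dimensions

**Lemma 1.** Let $G$ be convex and $M$-Lipschitz on $\{|t|\le1/2\}\subset\mathbb R^k$, and let $0<12\epsilon\le a$. Put
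$$\partial_\epsilon G(t)=\{p:G(t')\ge G(t)+p\cdot(t'-t)-\epsilon\text{ for all }t'\}.$$
Let $S$ be the set of $t\in B(0,1/4)$ for which $\partial_\epsilon G(t)$ contains a ball of radius $a$. Then
$$|S|\le(48M\epsilon/a^2)^k\,|B(0,1/4)|.$$

*Proof.* Put $\rho=3\epsilon/a\le1/4$. Suppose $B(p_t,a)\subset\partial_\epsilon G(t)$. For $q\in B(p_t,a/2)$ and $|h|=\rho$,
$$G(t+h)-q\cdot h\ge G(t)+a\rho/2-\epsilon>G(t).$$
By convexity, all minimizers of $t'\mapsto G(t')-q\cdot t'$ lie in the open ball $B(t,\rho)$. In particular $|q|\le M$.

Hence, as $t$ ranges over a $2\rho$-separated subset of $S$, the balls $B(p_t,a/2)$ are disjoint and lie in $\{|q|\le M\}$. So $S$ is covered by at most $(2M/a)^k$ balls of radius $2\rho$. ∎

Let $\Pi(x,y)$ be the set of Lipschitz paths in $\mathbb B$ from $x$ to $y$ of Euclidean length at most $\Lambda T$. The *excess* of such a path $\pi$ is $L(\pi)-d_g(x,y)$. Fix an $(\eta/\Lambda)$-net $\mathcal N$ of $\mathbb B$ with at most $\exp(Cu^A)$ points. We add a third condition.

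* **(G3)** For no $x,y\in\mathcal N$ are there $k+1$ paths in $\Pi(x,y)$, each of excess less than $2\eta$, whose measures span a $k$-simplex of inradius greater than $r$.

Let $\mathcal G$ be the event that (G1)–(G3) hold.

**Proposition 2.** $\mathbb P(\mathcal G)\ge1-e^{-u}$.

*Proof.* Fix $x,y\in\mathcal N$. Let $\mathcal B$ be the event that $\sup_{\mathbb B}|\xi|\le u$ and that such a simplex exists. The inequalities defining the simplex are strict, so its paths can be taken from a fixed countable $W^{1,1}$-dense family. In particular they can be chosen measurably.

Let $\zeta_0,\dots,\zeta_k$ be independent copies of $\zeta$, independent of $\xi^\circ$. For $t\in\mathbb R^k$ with $|t|\le1/2$, put
$$\zeta^t=\sqrt{1-|t|^2}\,\zeta_0+\sum_{i=1}^kt_i\zeta_i,\qquad \xi^t=\xi^\circ+\zeta^tI .$$
Each $\xi^t$ has the law of $\xi$. Denote its length functional by $L^t$, and let
$$\Omega_*=\Big\{\sup_{\mathbb B}|\xi^\circ|\le2u,\ \ \sup_{\mathbb B}\sum_{i=0}^k\zeta_i^2\le(k+1)u^2\Big\}.$$

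On $\Omega_*$, the gradient and Hessian of $t\mapsto L^t(\pi)$ are bounded by $M=T(uk)^C$, uniformly over $\pi\in\Pi(x,y)$. So the functions $G_\pi(t)=M|t|^2/2-L^t(\pi)$, and their supremum $G$, are convex and $2M$-Lipschitz. If $\pi$ has excess less than $2\eta$ in the environment $\xi^t$, then $G_\pi(t)\ge G(t)-2\eta$. Therefore
$$\nabla G_\pi(t)=Mt-\big(m_\pi(\partial_i\zeta^t)\big)_{i\le k}\in\partial_{2\eta}G(t),\tag{3}$$
where $m_\pi$ is computed in $\xi^t$.

Apply Lemma 1 with $\epsilon=2\eta$ and $a=r/(4k^{3/2})$. On $\Omega_*$ the resulting set $S$ has relative volume at most
$$(Ck^3M\eta/r^2)^k\le\big((uk)^{C}T^{-1/3}\big)^k\le e^{-k},$$
provided $\theta$ is small.

Now fix $t\in B(0,1/4)$. Differentiating the formula for $\zeta^t$ gives
$$(\partial_i\zeta^t)_{i\le k}=\Gamma^{1/2}(\zeta_i')_{i\le k},\qquad \Gamma=I+\frac{tt^{\mathsf T}}{1-|t|^2}\ge I,$$
where $(\zeta^t,\zeta_1',\dots,\zeta_k')$ is an orthogonal transform of $(\zeta_0,\dots,\zeta_k)$. The $\zeta_i'$ are thus independent copies of $\zeta$, independent of $\xi^t$.

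Condition on $\xi^t$ and suppose $\xi^t\in\mathcal B$. Choose an orthonormal basis $\nu_1,\dots,\nu_k$ of the linear space parallel to the simplex. The matrix $(\nu_j(\zeta_i'))$ has independent standard normal entries. The distance of each column from the span of the others is distributed as the modulus of a standard normal variable. With probability at least $3/4$ all these distances exceed $1/(4k)$, and then the least singular value is at least $1/(4k^{3/2})$.

By (1), with probability at least $3/4$ we also have $\sup_{\mathbb B}|\zeta_i'|\le u$ for all $i$, which implies $\Omega_*$. When both events occur, (3) and the convexity of $\partial_{2\eta}G(t)$ give $t\in S$. Hence
$$\mathbb P(\Omega_*\cap\{t\in S\})\ge\tfrac12\mathbb P(\mathcal B).$$
Averaging over $t$ gives $\mathbb P(\mathcal B)\le2e^{-k}$. A union bound over the at most $\exp(Cu^A)$ pairs $(x,y)$ finishes the proof. ∎

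Under (G1), joining the endpoints of a path to nearest points of $\mathcal N$ by segments increases its excess by at most $4\eta/\sqrt\Lambda<\eta$. It changes the measure of the path by at most $u^{O(1)}\eta\le r$ in norm.

**Corollary 3.** On $\mathcal G$, the set $\mathcal M$ can be partitioned into at most $\exp(u^{2A+2})$ classes, with $\|m_\gamma-m_\sigma\|\le\sqrt r$ whenever $\gamma,\sigma$ lie in the same class.

*Proof.* Fix $x,y\in\mathcal N$. Let $\mathcal A$ be the set of measures of paths in $\Pi(x,y)$ with excess less than $2\eta$. Its elements have norm at most $T^2$.

We claim that $\mathcal A$ lies within $2(k+1)r$ of an affine space of dimension at most $k-1$. This is clear if all $k$-simplices with vertices in $\mathcal A$ are degenerate. Otherwise choose one whose volume exceeds half the supremum. By (G3) its inradius is at most $r$. The reciprocal of the inradius is the sum of the reciprocals of the altitudes, so some altitude is at most $(k+1)r$. The affine hull of the corresponding base proves the claim.

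Thus $\mathcal A$ is covered by $(CT^2/r)^k$ sets of diameter at most $(4k+6)r$. Extend each $\gamma\in\mathcal M$ to net points, and classify it by these points and by a covering set that contains the measure of the extended path. Since $(4k+8)r\le\sqrt r$, the corollary follows. ∎

## 4. The noise distinguishes geodesics

The Fourier transform of $\kappa$ may have zeros, so lower bounds on $\|m_\gamma-m_\sigma\|$ need an argument. The next lemma is a form of the John–Volchkov uniqueness theorem [V]. We include a proof.

**Lemma 4.** Let $\nu$ be a compactly supported distribution. Suppose that $\kappa*\nu=0$ on $B(0,R)$, and that $\nu=0$ on $B(x_0,3)$ for some $|x_0|\le R/4$. Then $\nu=0$ on $B(0,R/4)$.

*Proof.* By mollification, it suffices to treat $f\in C_c^\infty$ with $\kappa*f=0$ on $B(0,R-1)$ and $f=0$ on $B(x_0,2)$.

Let $U(\cdot,t)=\cos(t\sqrt{-\Delta})f$, which solves the wave equation. Put $\tilde\kappa(t)=\int_{\mathbb R^{d-1}}\kappa(t,y)\,dy$. Since $\kappa$ is radial, $\hat\kappa(\omega)=\int\tilde\kappa(t)\cos(t|\omega|)\,dt$. The function $\tilde\kappa$ is even, nonzero and supported in $[-1,1]$, and
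$$\big(\tilde\kappa*U(x,\cdot)\big)(t)=\big(\cos(t\sqrt{-\Delta})(\kappa*f)\big)(x).$$

Fix $x\in B(x_0,1/2)$. By finite propagation speed, the right side vanishes for $|t|\le R/2$, and $U(x,t)=0$ for $|t|\le3/2$. Hence $U_+=U(x,\cdot)1_{[0,\infty)}$ satisfies $\tilde\kappa*U_+=0$ on $(-\infty,R/2]$. Titchmarsh's theorem says that left endpoints of supports add under convolution, so $U_+=0$ on $(-\infty,R/2]$.

Since $U$ is even in $t$, it vanishes on $B(x_0,1/2)\times[-R/2,R/2]$. By the Holmgren–John uniqueness theorem for the wave equation [H, §8.6], it then vanishes on the double cone $|x-x_0|+|t|<R/2$. Take $t=0$. ∎

**Lemma 5.** There is a constant $C_1$ with the following property, for every $C^2$ field $\xi$. Let $z$ be good, let $\gamma,\sigma$ be unit-speed minimizers with endpoints outside $B(z,R^2)$, and let $\gamma(t_0)=z$. Put
$$\delta=\min_{s,\pm}\big(|\sigma(s)-\gamma(t_0)|+|\pm\sigma'(s)-\gamma'(t_0)|\big).$$
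Then
$$\min(1,\delta)\le C_1\max_{|x-z|\le R}|\kappa*(m_\sigma-m_\gamma)(x)|.$$

*Proof.* Take $z=0$ and $t_0=0$. Suppose that $\xi_n,\gamma_n,\sigma_n$ violate the inequality with $C_1=n$, and write $\delta_n>0$ for its left side.

If $\sigma_n$ meets $B(0,R+2)$, shift its time so that $\sigma_n(0)$ lies in this ball. If $\delta_n<1$, shift and orient $\sigma_n$ so that the minimum is attained at $s=0$ with the plus sign. Restrict both curves to $[-\tau,\tau]$, and discard $\sigma_n$ if it misses the ball. By (R1), the right side of the inequality is unchanged.

Put $\nu_n=(m_{\sigma_n}-m_{\gamma_n})/\delta_n$, so that $\kappa*\nu_n\to0$ on $B(0,R)$. Along a subsequence, $\xi_n$ converges in $C^1(B(0,R^2))$, and the curves converge in $C^2$ to unit-speed curves $\gamma,\sigma$ of the limit metric $g$. These are embedded arcs, because $|\gamma_n(t)-\gamma_n(s)|\ge|t-s|/b$ and likewise for $\sigma_n$. By (R2) and Lemma 4, any distributional limit $\nu$ of $\nu_n$ vanishes near $0$. Passing to a further subsequence leaves two cases.

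*Case 1: $\delta_n$ has a positive limit.* Then $m_\sigma=m_\gamma$ near $0$. These measures have positive densities along their arcs, so the arcs coincide near $0$. Thus $\sigma$ passes through $0$ with velocity $\pm\gamma'(0)$. This forces $\delta_n\to0$, a contradiction.

*Case 2: $\delta_n\to0$.* By Gronwall's inequality, $(\sigma_n-\gamma_n)/\delta_n$ is bounded in $C^2$. Along a subsequence it converges in $C^1$ to some $J$. Testing the minimum that defines $\delta_n$ at $s=-\beta\delta_n$ gives
$$|J(0)-\beta\gamma'(0)|+|J'(0)-\beta\gamma''(0)|\ge1\qquad\text{for every }\beta\in\mathbb R.\tag{4}$$

The functions $(\psi_n(\sigma_n,\sigma_n')-\psi_n(\gamma_n,\gamma_n'))/\delta_n$ are uniformly bounded. Let $\psi_*$ be a weak-$*$ limit. Then $\nu_n\to\nu$, where
$$\nu(h)=\int\big(\psi(\gamma,\gamma')\,\nabla h(\gamma)\cdot J+\psi_*\,h(\gamma)\big)\,dt\qquad(h\in C^1_c).$$
We know that $\nu=0$ near $0$, and $\psi>0$. Testing with functions $h$ that vanish on $\gamma$ shows that $J(t)=\beta(t)\gamma'(t)$ near $t=0$, for some $\beta\in C^1$.

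Both $\gamma_n$ and $\sigma_n$ have unit speed, so in the limit
$$(\partial_Jg)(\gamma',\gamma')+2g(\gamma',J')=0.$$
For $J=\beta\gamma'$, the left side equals $\beta\frac d{dt}g(\gamma',\gamma')+2\beta'=2\beta'$. So $\beta$ is constant near $0$, which contradicts (4). ∎

## 5. Geodesics in the same class nearly touch

**Proposition 6.** On $\mathcal G$, let $\gamma,\sigma\in\mathcal M$ satisfy $\|m_\gamma-m_\sigma\|\le\sqrt r$. Then $|\gamma(t)-\sigma(s)|\le\exp(-T^{1/5})$ for some $s,t\in[2,T]$.

*Proof.* Suppose not. We construct a simplex that violates (G3).

**Step 1: matching the curves.** By (G2) and (2), every time interval of length $\Lambda$ contains a time at which $\gamma$ is at a good point. Choose such times $t_1<\dots<t_n$ in $[T/3,2T/3]$, with
$$\Lambda\le t_{i+1}-t_i\le2\Lambda,\qquad n\ge T/(7\Lambda).$$
The points $z_i=\gamma(t_i)$ are at least $\sqrt\Lambda$ apart. They are at $g$-distance at least $T/4$ from the endpoints of both curves, so Lemma 5 applies at each of them.

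Let $\delta_i$ be the quantity $\delta$ of Lemma 5 at $t_i$, and let it be attained at $s=s_i$. Since $|\kappa*m(x)|\le C\|m\|$, the lemma gives $\delta_i\le C\sqrt r$. Both curves minimize and start in the unit ball, so the triangle inequality gives $|s_i-t_i|\le3\sqrt\Lambda$. By our supposition,
$$e^{-T^{1/5}}\le\delta_i\le C\sqrt r.\tag{5}$$

For large $A$, the quantities $E\sqrt r$ below are all small. The sign in the definition of $\delta_i$ must be $+$. Otherwise Gronwall's inequality would give $|\sigma(s_i-\Lambda)-\gamma(t_i+\Lambda)|\le1$, hence $|s_i-t_i-2\Lambda|\le3\sqrt\Lambda$, which is impossible.

Gronwall's inequality also gives $\delta_{i+1}\le E\delta_i$ and $|\sigma(s_i+t_{i+1}-t_i)-\gamma(t_{i+1})|\le E\delta_i$. By (2),
$$|(s_{i+1}-t_{i+1})-(s_i-t_i)|\le E\delta_i.$$

Define $s(t)=s_i+t-t_i$ on $W_i=[t_i-\tau-1,t_i+\tau+1]$, and interpolate linearly between these windows. This function is increasing and bi-Lipschitz. The displacement $J(t)=\sigma(s(t))-\gamma(t)$ satisfies
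$$|J|+|J'|\le E\delta_i\ \text{ on }[t_i,t_{i+1}],\qquad |J|+|J'|\le C\delta_i\ \text{ on }W_i.\tag{6}$$
The second bound is Gronwall's inequality in the ball $B(z_i,R^2)$, using (R1).

**Step 2: many flat blocks.** Put $\ell=\lfloor T^{3/4}\rfloor$. Group the indices $i$ into consecutive blocks $I_j$ of size $\ell$. There are at least $T^{1/4}/(8\Lambda)$ blocks. By (5), the sums $S_j=\sum_{i\in I_j}\delta_i^2$ lie in $[e^{-2T^{1/5}},1]$.

Call $j$ *flat* if $S_{j-1}\le2S_j$ and $S_{j+1}\le2S_j$. From an index that is not flat, move to a neighbour at which $S$ more than doubles. If that neighbour is not flat, $S$ more than doubles again at the next index in the same direction. There can be at most $3T^{1/5}$ such steps.

Hence there are at least $T^{1/20}/(C\Lambda)$ flat indices at mutual distance at least $4$. For small $\theta$ this number exceeds $k$. Keep $k$ of these indices.

**Step 3: a cheap perturbation for each flat block.** Fix one of the chosen $j$. Choose numbers $\chi_i\in[0,1]$ with $|\chi_{i+1}-\chi_i|\le1/\ell$, equal to $1$ on $I_j$, and equal to $0$ for $i\le\min I_{j-1}$ and for $i\ge\max I_{j+1}$. Let $\chi$ be the continuous function that equals $\chi_i$ at $t_i$, is affine on each interval $[t_i+\tau,t_i+\tau+1]$, and is locally constant elsewhere. Put
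$$a=C_2kr,\qquad\beta=a/\sqrt{S_j},\qquad w_j=\beta\chi J,$$
where the constant $C_2$ is fixed in Step 4. Note that $a\le\sqrt r$. By flatness and (6),
$$|w_j|+|w_j'|\le Ea.$$

Let $F(x,v)=|v|_{g(x)}$, and let $Q$ be the second variation of $L=\int F$ at $\gamma$, viewed as a symmetric bilinear form. On the region involved, $F$ has $C^{2,\alpha}$ norm $u^{O(1)}$. The first variation at $\gamma$ vanishes, so
$$L(\gamma+w_j)-L(\gamma)\le\tfrac12\beta^2Q(\chi J,\chi J)+Ea^{2+\alpha}.$$
Expanding both sides verifies the identity
$$Q(\chi J,\chi J)=Q(J,\chi^2J)+\int(\chi')^2F_{vv}(J,J)\,dt.$$

We bound the two terms on the right. Since $\chi'$ is supported in the windows $W_i$, flatness and (6) bound the integral by $u^{O(1)}S_j/\ell^2$.

The path $\gamma+J$ is a reparametrized geodesic, so the first variation in the direction $\chi^2J$ vanishes at $\gamma+J$ as well as at $\gamma$. Subtracting these two first variations and applying Taylor's formula gives
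$$|Q(J,\chi^2J)|\le E\max_{i\in I_{j-1}\cup I_j\cup I_{j+1}}\delta_i^{2+\alpha}\le ES_jr^{\alpha/2}.$$

Altogether,
$$L(\gamma+w_j)-L(\gamma)\le C_2^2k^2r^2\big(u^{O(1)}T^{-3/2}+Er^{\alpha/2}\big).$$
Choose $A$ so large that $Er^{\alpha/2}\le T^{-2}$. Since $3/2>4/3$, for small $\theta$ we obtain
$$L(\gamma+w_j)-L(\gamma)<r^2T^{-4/3}=\eta.\tag{7}$$

**Step 4: the perturbation moves the measure.** Let $\Delta_j=m_{\gamma+w_j}-m_\gamma$. For each $i\in I_j$, Lemma 5 provides a point $x_i$ with $|x_i-z_i|\le R$ and
$$|\kappa*(m_\sigma-m_\gamma)(x_i)|\ge\delta_i/C_1.$$
Consider the functional
$$\Phi_i(y)=\int_{t_i-\tau}^{t_i+\tau}\kappa(x_i-\gamma-y)\,\psi(\gamma+y,\gamma'+y')\,dt .$$
On this time interval $w_j=\beta J$. By (R1), no other part of $\gamma$, $\sigma$ or $\gamma+w_j$ meets $B(x_i,1)$. Hence
$$\Phi_i(J)-\Phi_i(0)=\kappa*(m_\sigma-m_\gamma)(x_i),\qquad \Phi_i(\beta J)-\Phi_i(0)=\kappa*\Delta_j(x_i).$$

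Since $z_i$ is good, $\Phi_i(y)-\Phi_i(0)$ is linear in $y$ up to an error $C\|y\|_{C^1}^2$, for small $y$. Both $\delta_i$ and $\beta\delta_i\le a$ are small, so (6) gives
$$|\kappa*\Delta_j(x_i)|\ge\frac{\beta\delta_i}{C_1}-C(\beta\delta_i^2+\beta^2\delta_i^2)\ge\frac{\beta\delta_i}{2C_1}.$$
The point masses at the $x_i$ are orthogonal. By Bessel's inequality,
$$\|\Delta_j\|^2\ge\frac{\beta^2S_j}{4C_1^2\kappa(0)}=\frac{a^2}{4C_1^2\kappa(0)}.$$
With $C_2=8C_1\sqrt{\kappa(0)}$, this says $\|\Delta_j\|\ge4kr$.

**Step 5: the contradiction.** By (2), the $k$ measures $\Delta_j$ have supports more than $1$ apart, so they are orthogonal. The measures of $\gamma$ and of the $k$ paths $\gamma+w_j$ therefore span a simplex of inradius at least $4kr/(k+\sqrt k)>r$.

These paths have the same endpoints. Append the same two segments to each of them, to reach points of $\mathcal N$. This only translates the simplex, and by (7) all excesses are less than $2\eta$. This contradicts (G3). ∎

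## 6. Proof of (a) and (b)

Put $\varepsilon=\varepsilon_T=\exp(-T^{1/5}/2)$ and $\mathcal R_T=\{(x,v):|x|\le1,\ v\in V_x(T)\}$. The constant $A$ is now fixed.

**Proposition 7.** There is a constant $C_3$ such that $N(\mathcal R_T,\varepsilon)\le\exp(u^{C_3})\,\varepsilon^{-d}$ on $\mathcal G$.

*Proof.* Let $\gamma,\sigma$ belong to one class of Corollary 3, and suppose $|\gamma(1)-\sigma(1)|\le\varepsilon$. Take $s,t$ from Proposition 6, so that $|\gamma(t)-\sigma(s)|\le\varepsilon^2$. By minimality,
$$t\le d_g(\gamma(0),\sigma(2))+(s-2)+\sqrt\Lambda\,\varepsilon^2,\qquad s\le d_g(\sigma(0),\gamma(2))+(t-2)+\sqrt\Lambda\,\varepsilon^2.$$
Adding these,
$$d_g(\gamma(0),\sigma(2))+d_g(\sigma(0),\gamma(2))\ge4-2\sqrt\Lambda\,\varepsilon^2.\tag{8}$$

Let $p=g(\gamma(1))\gamma'(1)$ and $q=g(\sigma(1))\sigma'(1)$. Adding an affine function of time to $\gamma$ shows that, for $|h|\le2\varepsilon$,
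$$d_g(\gamma(0),\gamma(1)+h)\le1+p\cdot h+u^{O(1)}\varepsilon^2,\qquad d_g(\gamma(1)+h,\gamma(2))\le1-p\cdot h+u^{O(1)}\varepsilon^2.$$
The same holds for $\sigma$ and $q$.

For $|h|=\varepsilon$, travel from $\gamma(0)$ to $\sigma(2)$ through $\gamma(1)+h$, and from $\sigma(0)$ to $\gamma(2)$ through $\gamma(1)-h$. This bounds the left side of (8) by
$$4+2(p-q)\cdot h+u^{O(1)}\varepsilon^2 .$$
Taking $h$ opposite to $p-q$ gives $|p-q|\le u^{O(1)}\varepsilon$. By Gronwall's inequality, the initial conditions of $\gamma$ and $\sigma$ are within $E\varepsilon$ of each other.

The possible positions at time $1$ are covered by $u^{O(1)}\varepsilon^{-d}$ sets of diameter $\varepsilon$. For each class and each such set, the corresponding initial conditions are covered by $E$ balls of radius $\varepsilon$. Corollary 3 completes the count. ∎

**Proof of (a).** Take $u=T^\theta$, decreasing $\theta$ so that $C_3\theta<1/5$. By invariance under rigid motions, $\mathbb P(e_1\in V_0(T))$ is the expected normalized volume of $\mathcal R_T$ in $B(0,1)\times S^{d-1}$. An $\varepsilon$-ball in this space has volume at most $C\varepsilon^{2d-1}$. Propositions 2 and 7 give
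$$\mathbb P(e_1\in V_0(T))\le e^{-u}+C\exp(u^{C_3})\,\varepsilon^{d-1}\le Ce^{-T^\theta}.\qquad∎$$

**Proof of (b).** Take $u=(\log T)^2$. On $\mathcal G$, the number $N(V_x(T),\varepsilon)$ is at most the number of balls in the cover of $\mathcal R_T$ whose projection contains $x$. Its average over $x\in B(0,1)$ is therefore at most $\exp(u^{C_3})$. By stationarity and Markov's inequality,
$$\mathbb P\big(N(V_0(T),\varepsilon_T)>\exp(u+u^{C_3})\big)\le2e^{-u}.$$
This is summable along $T=2^j$. We have $V\subset V_0(T)$ and $\log\log(1/\varepsilon_T)\sim\frac15\log T$. Borel–Cantelli and the monotonicity of $N(V,\cdot)$ now give the covering bound.

In the same way, Proposition 7 shows that $\bigcap_T\mathcal R_T$ almost surely has upper box dimension at most $d$. Taking countably many translates, $\{(x,v):v\in V_x\}$ has Hausdorff dimension at most $d$. This set projects onto $\mathbb R^d$, because a complete noncompact manifold has a ray from every point. So its dimension is exactly $d$. ∎

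## 7. Rays with prescribed directions, and proof of (c)

Let $d_\rho$ be the distance defined by the $g$-lengths of paths that stay in the closed ball $\overline B(0,\rho)$. We need the following variant of the LaGatta–Wehr shape theorem.

**Lemma 8.** There is $\mu\in(0,\infty)$ such that, as $\rho\to\infty$,
$$\rho^{-1}\sup_{|x|,|y|\le\rho}\big|d_\rho(x,y)-\mu|x-y|\big|\to0\quad\text{in }L^2 .$$
The same holds for $d_g$.

*Proof.* Both distances are bounded by the length of the straight segment, whose $p$-th moment is at most $C_p|x-y|^p$. By Kolmogorov's criterion, the rescaled distances are bounded in every $L^p$ as $C^{1/2}$ functions of $(x,y)$ on compact sets. It therefore suffices to prove convergence in probability at fixed interior points.

For $d_g$ this follows from Kingman's theorem, ergodicity and isotropy. To see that $\mu>0$, note that by (R3), with high probability every path from $0$ to $\rho e_1$ meets at least $\rho/C$ good cubes. Each of them forces length at least $R^2/b$ inside the corresponding tripled cube, and the tripled cubes have bounded overlap.

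Finally, fix $x,y$ in the open unit ball. Every $z$ on the unit sphere satisfies $|x-z|+|z-y|>|x-y|$. So, by the uniform convergence for $d_g$, with high probability minimizers from $\rho x$ to $\rho y$ stay in $B(0,\rho)$. In that case $d_\rho(\rho x,\rho y)=d_g(\rho x,\rho y)$. ∎

For $e\in S^{d-1}$, put $f_e(x)=d_\rho(x,\rho e)-d_\rho(0,\rho e)$. Choose $\lambda=\lambda(\rho)\to\infty$ with $\lambda/\rho\to0$ sufficiently slowly. Then Lemma 8 gives
$$\omega_\rho:=\lambda^{-1}\sup_{e}\sup_{|x|\le2\lambda}|f_e(x)+\mu\,x\cdot e|\to0\quad\text{in }L^2.\tag{9}$$

The function $f_e$ is $1$-Lipschitz for $d_\rho$, and it decreases at unit rate along shortest paths to $\rho e$. Suppose it is differentiable at an interior point $x$. Then all shortest paths from $x$ to $\rho e$ have the same initial direction $v_e^\rho(x)\in S^{d-1}$, and
$$df_e(x)=p_x(v_e^\rho(x)),\qquad p_x(v):=-g(x)v/|v|_{g(x)}.\tag{10}$$

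Fix a countable set $\Theta\subset S^{d-1}$. Let $X$ be uniform in $B(0,\lambda)$ and independent of $\xi$. Along a subsequence $\rho\to\infty$, the pair
$$\big(\xi(X+\cdot),\,(v_e^\rho(X))_{e\in\Theta}\big)$$
converges in law to a pair $(\xi,(v_e)_{e\in\Theta})$.

The first marginal is the law of $\xi$ for every $\rho$. Consequently, expectations converge for every function $H(\xi,v)$ that is measurable in $\xi$, continuous in $v$, and dominated by an integrable function of $\xi$. To see this, approximate $\xi\mapsto H(\xi,\cdot)$ in $L^1$ by bounded continuous maps with values in $C((S^{d-1})^\Theta)$.

**Lemma 9.** For each $e\in\Theta$, almost surely $v_e\in V$, and $\gamma_{0,v_e}(\mu t)/t\to e$ in probability as $t\to\infty$. In particular, the $v_e$ are almost surely distinct.

*Proof.* Fix $T$. With probability tending to one, the $g$-ball of radius $T$ about $X$ lies in $B(0,\rho)$, and then $v_e^\rho(X)\in V_X(T)$. Taking $H=\operatorname{dist}(v_e,V_0(T))$ shows that $v_e\in V_0(T)$ almost surely. So $v_e\in V$.

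Fix $t$, and let $Y=f_e(X-te)-f_e(X)$. The balls $B(0,\lambda)$ and $B(-te,\lambda)$ differ by a fraction $O(t/\lambda)$ of their volume, so (9) gives $\mathbb EY\to\mu t$. Also, $|Y|$ is bounded by the length of the segment $[X-te,X]$, so $Y$ is uniformly integrable.

Let $z=\gamma_{X,v_e^\rho(X)}(\mu t)$. With probability tending to one,
$$d_g(X-te,z)=d_\rho(X-te,z)\ge f_e(X-te)-f_e(z)=Y+\mu t.$$
Passing to the limit, the point $z_t=\gamma_{0,v_e}(\mu t)$ satisfies
$$\mathbb E\,d_g(-te,z_t)\ge2\mu t.$$

On the other hand, $d_g(-te,z_t)/t\le d_g(-te,0)/t+\mu$, and the right side tends to $2\mu$ in $L^1$. Hence $d_g(-te,z_t)/t\to2\mu$ in probability. Since $d_g(0,z_t)=\mu t$, Lemma 8 gives $|z_t/t|\to1$ and $|z_t/t+e|\to2$ in probability. By the parallelogram law, $z_t/t\to e$. ∎

**Proof of (c).** Apply Lemma 9 with $e=e_1$, and choose deterministic times $t_n\to\infty$ along which the convergence is almost sure. By isotropy, for every fixed $e$ there is almost surely some $v\in V$ with $\gamma_{0,v}(\mu t_n)/t_n\to e$.

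The set of pairs $(\xi,e)$ with this property is analytic, so Fubini's theorem applies. Almost surely, such a $v$ exists for almost every $e$. Thus $V$ is uncountable.

By (b), $V$ is totally disconnected. By the Cantor–Bendixson theorem, it is the union of a nonempty perfect set and a countable set. By Brouwer's characterization, the perfect set is a Cantor set. ∎

## 8. Proof of (d)

Let $d=2$. For $\vartheta\in\{0,1\}$, let
$$\Theta_N^\vartheta=\{e^{i(\vartheta+2\pi j2^{-N})}:0\le j<2^N\},\qquad\Theta^\vartheta=\bigcup_N\Theta_N^\vartheta .$$
The sets $\Theta^0$ and $\Theta^1$ are disjoint. Use the construction of §7 with $\Theta=\Theta^0\cup\Theta^1$.

**Proposition 10.** For each $\vartheta$, the set $\{v_e:e\in\Theta^\vartheta\}$ is almost surely dense in $V$.

This implies (d). An isolated point of $V$ would equal both $v_e$ and $v_{e'}$ for some $e\in\Theta^0$ and $e'\in\Theta^1$, contrary to Lemma 9. So $V$ is perfect. It is also nonempty, compact and totally disconnected, and hence a Cantor set.

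*Proof of Proposition 10.* Drop $\vartheta$ from the notation. At first $\rho$ is fixed, and $x$ denotes an interior point at which all $f_e$, $e\in\Theta$, are differentiable. Almost every $x$ is such a point.

**Step 1: cyclic order.** Choose a shortest path in $\overline B(0,\rho)$ from $x$ to each $\rho e$. Two of these paths with the same initial direction share an initial segment. Two with different initial directions meet only at $x$. Otherwise, exchanging their initial parts would give two initial directions for one endpoint, contrary to (10).

Extend the paths radially to a larger circle. The Jordan curve theorem then shows that $e\mapsto v_e^\rho(x)$ weakly preserves cyclic order. By (10), the covectors $df_e(x)$ are arranged in the same cyclic order on the ellipse $p_x(S^1)$. The perimeter of this ellipse is at most $2\pi|g(x)|^{1/2}$.

Let $A_N(x)$ be the area of the convex hull of $\{df_e(x):e\in\Theta_N\}$, and let $A_\infty(x)=\lim_NA_N(x)$.

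**Step 2: refining the polygon adds little area.** Fix $n>N$. List the functions $f_e$, $e\in\Theta_n$, in cyclic order as $f_i$. Let $i^*$ be the last index at or before $i$ that belongs to $\Theta_N$. By the cyclic order and the shoelace formula,
$$(A_n-A_N)\,dx^1\wedge dx^2=\frac12\sum_i d(f_i-f_{i^*})\wedge d(f_{i+1}-f_i).$$

Let $\chi\ge0$ be a smooth cutoff that equals $1$ on $B(0,\lambda)$, is supported in $B(0,2\lambda)$, and has $|\nabla\chi|\le2/\lambda$. For Lipschitz functions $h_1,h_2$,
$$\int\chi\,dh_1\wedge dh_2=-\int h_1\,d\chi\wedge dh_2 .$$
On $B(0,2\lambda)$, (9) and the perimeter bound give
$$|f_i-f_{i^*}|\le C\lambda(2^{-N}+\omega_\rho),\qquad\sum_i|df_{i+1}-df_i|\le2\pi|g|^{1/2}.$$
Since $A_n\ge A_N$, it follows that
$$\int_{B(0,\lambda)}(A_n-A_N)\,dx\le C(2^{-N}+\omega_\rho)\int_{B(0,2\lambda)}|g|^{1/2}dx.$$
Let $n\to\infty$, take expectations, and apply the Cauchy–Schwarz inequality:
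$$\mathbb E\,[A_\infty(X)-A_N(X)]\le C\big(2^{-N}+\|\omega_\rho\|_{L^2}\big).\tag{11}$$

**Step 3: the limiting hull contains every ray.** Let $v\in V_x$, and let $\rho e_*$ be the first point at which $\gamma_{x,v}$ reaches the circle. The segment up to that point extends as a minimizer, so it is the unique shortest path from $x$ to $\rho e_*$.

By compactness, shortest paths from $x$ to $\rho e$ converge to this segment as $e\to e_*$ in $\Theta$. Hence $v_e^\rho(x)\to v$. So $p_x(V_x)$ lies in the closure of $\{df_e(x):e\in\Theta\}$.

**Step 4: passing to the limit.** For compact $W\subset S^1$, let $\operatorname{Ar}(W)$ be the area of the convex hull of $p_0(W)$. Define
$$H_N(\xi,v)=\operatorname{Ar}\big(V\cup\{v_e:e\in\Theta_N\}\big)-\operatorname{Ar}\big(\{v_e:e\in\Theta_N\}\big).$$
This function is continuous in $v$ and bounded by $\pi|g(0)|$. By Step 3, its value at $(\xi(X+\cdot),(v_e^\rho(X)))$ is at most $A_\infty(X)-A_N(X)$. Letting $\rho\to\infty$ in (11) gives $\mathbb EH_N\le C2^{-N}$ under the limit law.

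Let $W$ be the closure of $\{v_e:e\in\Theta\}$. By Lemma 9, $W\subset V$. Letting $N\to\infty$, we find that $\operatorname{Ar}(W)=\operatorname{Ar}(V)$ almost surely. This area is positive, because $W$ has at least three points.

Nested compact convex sets of equal positive area coincide. A compact subset of an ellipse is exactly the set of extreme points of its convex hull. Therefore $W=V$. ∎
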